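\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\overline\nabla}
\newcommand{\vn}{\vec{n}}
\newcommand{\vnu}{\vec{\nu}}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[CMC foliations and MMCF by a weighted angle estimate]{CMC foliations and modified mean curvature flow in almost Fuchsian manifolds by a weighted angle estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lin and Zhang studied almost Fuchsian manifolds whose minimal surface has $C^1$-small second fundamental form. They showed that the modified mean curvature flow converges in such a manifold, and that the manifold is foliated by closed surfaces of constant mean curvature (CMC). We give a short proof of both theorems, by applying the maximum principle to the gradient of the hyperbolic sine of the height. The smallness constant is $1/25$ in every genus. The flow may start at any equidistant surface and aim at any mean curvature in $(-2,2)$, and no prior foliation of the ends is needed.
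\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivating Questions}

A quasi-Fuchsian manifold $M^3$ is \emph{almost Fuchsian} if it contains a closed incompressible minimal surface $\Sigma$ with principal curvatures in $(-1,1)$. Uhlenbeck \cite{Uhl83} proved that $\Sigma$ is then the only closed minimal surface in $M^3$, and that its equidistant surfaces $\Sigma(r)$, $r\in\R$, foliate $M^3$. If $M^3$ is Fuchsian, all of these have constant mean curvature (\textbf{CMC}). In general they do not, and one looks for a better foliation.

\begin{Conj}[attributed to Thurston]\label{conj}
Every almost Fuchsian manifold has a unique monotone foliation by closed incompressible CMC surfaces.
\end{Conj}

Mazzeo and Pacard \cite{MP11} foliated the ends of any quasi-Fuchsian manifold by CMC surfaces, although a global foliation may fail to exist \cite{HW13}. An approach to the conjecture by the volume preserving flow was proposed in \cite{Wan08}, but the later papers \cite{CMS23,HLZ23} regard it as open. Choudhury, Mazzoli and Seppi \cite{CMS23} obtained the foliation near each Fuchsian manifold from the implicit function theorem, in a neighborhood whose size depends on that manifold.

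Huang, Lin and Zhang \cite[Theorems 1.2 and 1.5]{HLZ23} assumed instead that the second fundamental form $A_\Sigma$ is small in $C^1$. They constructed the leaves away from the ends by the \emph{modified mean curvature flow} (\textbf{MMCF}) of Lin and Xiao \cite{LX12}, and took the remaining leaves from \cite{MP11,CMS23}. The purpose of this paper is to give a short proof of their two theorems. The first is the following.

\begin{theorem}\label{thm-fol}
Let $M^3$ be an almost Fuchsian manifold whose minimal surface $\Sigma$ satisfies
\begin{equation}\label{small}
\|A_\Sigma\|_{C^1(\Sigma)}\le \epsilon:=\tfrac1{25}.
\end{equation}
Then there is a diffeomorphism $\Sigma\times(-2,2)\to M^3$ taking each $\Sigma\times\{c\}$ to an incompressible surface $\Sigma_c$ of constant mean curvature $c$. Every closed connected embedded incompressible CMC surface in $M^3$ is one of the $\Sigma_c$. In particular, this foliation is unique.
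\end{theorem}

All we use of \eqref{small} is that $|A_\Sigma(X,Y)|\le\epsilon$ and $|(D_XA_\Sigma)(Y,Z)|\le\epsilon$ for unit vectors $X,Y,Z$, where $D$ is the Levi-Civita connection of $\Sigma$. We do not settle Conjecture \ref{conj} without a smallness assumption.

\subsection{The setting}

Identify $M^3$ with $\Sigma\times\R$ by the normal exponential map. Let $r$ be the signed distance to $\Sigma$, and put $\vn=\partial/\partial r$. By a \emph{graph} we mean a surface $S=\{r=u(x)\}$ with $u$ a smooth function on $\Sigma$. Its upward unit normal is $\vnu$, and its \emph{angle function} is $\Theta=\langle\vnu,\vn\rangle\in(0,1]$. Its second fundamental form is $A(X,Y)=\langle\bn_X\vnu,Y\rangle$, and its mean curvature is $H=\tr A$. For a constant $c\in(-2,2)$, the MMCF is
\begin{equation}\label{mmcf}
\frac{\partial F}{\partial t}=-(H-c)\vnu .
\end{equation}
We write $S(t)$ for the evolving surface and $S_0$ for the initial one.

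\subsection{Main Result}

The second theorem concerns the flow.

\begin{theorem}\label{thm-flow}
Assume \eqref{small}, and let $c\in(-2,2)$. Let $S_0$ be any equidistant surface $\Sigma(r)$ or, more generally, any graph on which
\begin{equation}\label{initial}
(1-\Theta^2)\cosh^2u<\tfrac14 .
\end{equation}
Then the MMCF \eqref{mmcf} starting from $S_0$ has the following properties:
\begin{enumerate}
\item it has a smooth solution for all $t\ge0$;
\item every $S(t)$ is a graph satisfying \eqref{initial};
\item as $t\to\infty$, the graphs $S(t)$ converge to $\Sigma_c$, exponentially in every $C^k$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.5]{HLZ23} the smallness constant is at most $7\times10^{-6}$, and it is further limited by a number $\epsilon_1$ coming from the foliation of the ends. Also $c\le 2-\epsilon_1/2$ there, and the initial height lies in a prescribed interval. Theorem \ref{thm-flow} removes these restrictions, and so answers the question about $c$ near $2$ raised in \cite[Remark 1.6]{HLZ23}.

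The simplification comes from the choice of the quantity to be estimated. In \cite{HLZ23} the evolution of $\Theta$ is expanded in frames, and its unfavorable terms are integrated in time using decay estimates for the height. We use instead
\[
w=\sinh u,\qquad \eta=\Theta\cosh u,\qquad P=\eta^2-w^2=1-(1-\Theta^2)\cosh^2u .
\]
In the evolution of $P$ the leading terms containing $c$ cancel, and the terms containing $A$ complete a square. As a result, $P>3/4$ is preserved at every height and for every $c$. Moreover, on a CMC graph with $P\ge3/4$, the function $\eta-1/8$ is a positive strict supersolution of the Jacobi equation. The continuity method then produces the whole foliation, and its leaves serve as barriers for the flow. No estimate on the size of the principal curvatures of the leaves is needed.

\begin{remark}
Several ingredients are borrowed. The plan of controlling the flow through its angle function is that of \cite{HLZ20,HLZ23}. In the Fuchsian case, $\eta$ and its Laplacian appear in \cite{HLZ20}, and the inequality $P>0$ is a pointwise form of the hypothesis $\min\Theta>\tanh(\max|u|)$ used there for smooth convergence. Lam and Lin \cite{LL26} have recently treated arbitrary initial graphs in the Fuchsian case. Shifting an angle function by a constant to gain a multiple of $|A|^2$ is a familiar device in curvature estimates (compare \cite{EH91}). So are the use of a positive supersolution to prove stability \cite{FCS80}, and the use of the Jacobi operator to show that a family of CMC surfaces foliates \cite{HY96,MP11}. What we add are the two estimates in Lemmas \ref{key} and \ref{stable}.
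\end{remark}

\subsection{Organization of the paper}

Section \ref{prelim} describes the Hessian of $\sinh r$ and derives the evolution equations. Section \ref{angle} contains the angle estimate, and Section \ref{height} the height and stability estimates for CMC graphs. Theorems \ref{thm-fol} and \ref{thm-flow} are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

From now on we assume \eqref{small}, and we set
\[
\delta=\tfrac1{20},\qquad\text{so that}\qquad \epsilon(1-\epsilon)^{-3}<\delta .
\]
We identify symmetric $2$-tensors with self-adjoint endomorphisms. The operator norm is written $\|\cdot\|$, and the Hilbert--Schmidt norm $|\cdot|$.

\subsection{Almost Fuchsian manifolds}

Let $g_0$ be the induced metric of $\Sigma$, and let $\pm\lambda$ be its principal curvatures. By Uhlenbeck \cite{Uhl83}, the normal exponential map $\Sigma\times\R\to M^3$ is a diffeomorphism, and the hyperbolic metric is
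\[
g=dr^2+g_r,\qquad g_r=g_0(J\,\cdot\,,J\,\cdot\,),\qquad J=\cosh r\,I+\sinh r\,A_\Sigma .
\]
Thus $\Sigma(r)$ has shape operator $J^{-1}\partial_rJ$, with eigenvalues
\begin{equation}\label{pc}
\tanh\bigl(r\pm\tanh^{-1}\lambda\bigr).
\end{equation}
Vectors tangent to $\Sigma(r)$ will be called \emph{horizontal}. Define on $M^3$
\[
w=\sinh r,\qquad E=\bn^2w-wg,\qquad T=\bn E .
\]
In a Fuchsian manifold $E$ vanishes. The next lemma contains all that we need about it in general.

\begin{lem}\label{ambient}
The tensors $E$ and $T$ have the following properties.
\begin{enumerate}
\item[(a)] $E(\bn w,\cdot)=0$ and $\|E\|\le\delta/\cosh r$.
\item[(b)] $T$ is totally symmetric, and $T(\bn w,X,Y)=-wE(X,Y)-\langle EX,EY\rangle$.
\item[(c)] For unit vectors $X,Y,Z$,
\[
|T(X,Y,Z)|\le\frac{\delta}{\cosh^2r}\bigl(1+|dw(X)|+|dw(Y)|+|dw(Z)|\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Hessian $\bn^2w$ equals $\sinh r$ on $\vn$ and $\cosh r\,J^{-1}\partial_rJ$ on horizontal vectors. Hence $E\vn=0$, and $E=J^{-1}A_\Sigma$ on horizontal vectors. The bound follows from $J\ge(1-\epsilon)\cosh r$. Note also that $\|\bn^2w\|\le\cosh r$, by \eqref{pc}.

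(b) In curvature $-1$ the Ricci identity reads
\[
\bn^3w(X,Y,Z)-\bn^3w(Y,X,Z)=dw(X)\langle Y,Z\rangle-dw(Y)\langle X,Z\rangle .
\]
This says that $T$ is symmetric in its first two arguments, and it is clearly symmetric in the last two. Differentiating $E(\bn w,Y)=0$ along $X$ gives
\begin{equation}\label{vertical}
T(\bn w,X,Y)=-\langle\bn_X\bn w,EY\rangle=-\langle wX+EX,EY\rangle .
\end{equation}

(c) First let $X,Y,Z$ be horizontal. Since $E\vn=0$, we may compute $T(X,Y,Z)$ with the Levi-Civita connection of $g_r$. This connection is $J^{-1}\circ D\circ J$, which preserves $g_r$ and is torsion free by the Codazzi equation for $A_\Sigma$. As $E$ commutes with $J$, we obtain
\[
T(X,Y,Z)=g_0\bigl((D_XE)JY,JZ\bigr).
\]
Differentiating $JE=A_\Sigma$ gives
\[
J\,D_XE=(D_XA_\Sigma)(I-\sinh r\,E)=\cosh r\,(D_XA_\Sigma)J^{-1}.
\]
Therefore $T(X,Y,Z)=\cosh r\,(D_XA_\Sigma)(Y,Z)$. A horizontal unit vector has $g_0$-length at most $((1-\epsilon)\cosh r)^{-1}$, so the horizontal part of $T$ has operator norm at most $\delta/\cosh^2r$.

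Next, \eqref{vertical} and $\|\bn^2w\|\le\cosh r$ give $\|T(\vn,\cdot,\cdot)\|\le\|E\|\le\delta/\cosh r$. The $\vn$-component of a vector $X$ is $dw(X)/\cosh r$. Splitting off this component from one argument at a time proves (c).
\end{proof}

\subsection{Geometric maximum principle and regularity}

Let $f$ be a smooth function on $M^3$ without critical points. Let $H_f$ be the mean curvature of its level sets with respect to $\bn f/|\bn f|$. At a point of a surface $S$ where $\vnu=\bn f/|\bn f|$, the Laplacian of $f|_S$ equals $|\bn f|(H_f-H)$. So at such a point
\begin{equation}\label{gmp}
H\ge H_f\ \text{ if $f|_S$ is maximal},\qquad H\le H_f\ \text{ if $f|_S$ is minimal}.
\end{equation}

For graphs, and up to tangential reparametrization, \eqref{mmcf} is the equation $u_t=-(H-c)/\Theta$ on $\Sigma$. In local coordinates it has the form
\[
u_t=a^{ij}(x,u,Du)\,u_{ij}+b(x,u,Du),
\]
with smooth coefficients and $(a^{ij})$ positive definite. We use the classical theory of such equations, namely short-time existence, the H\"older gradient estimate and the Schauder estimates (\cite[Chapters IV--VI]{LSU68}, \cite{Lie96}), in the following form.

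\begin{theorem}\label{reg}
Every graph is the initial surface of a unique graphical solution for a short time. Suppose that a solution on $[0,t_1)$, with $t_1\le\infty$ and $|c|<2$, satisfies $|u|+|Du|\le K$. Then for $0<t_0\le t<t_1$ the $C^k$ norm of $u(\cdot,t)$ is bounded in terms of $M^3$, $K$, $k$ and $t_0$. If $t_1$ is finite, the solution extends past $t_1$.
\end{theorem}

A graph with $H\equiv c$ is a stationary solution, so these bounds apply to it as well. By elliptic regularity, $C^{2,\alpha}$ solutions of $H\equiv c$ are smooth.

\subsection{Evolution equations}

Let $S(t)$ be graphs moving by \eqref{mmcf}, with induced metric $g^\top$, connection $\nabla$ and Laplacian $\Delta$. In this subsection and in Section \ref{angle}, $\partial_t$ is taken along the normal trajectories. Let $E^\top$ be the restriction of $E$ to $TS(t)$. For an orthonormal tangent frame $e_1,e_2$, put
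\[
\tau(X)=\sum_{i=1}^2T(X,e_i,e_i).
\]
We decompose
\begin{equation}\label{split}
\bn w=\nabla w+\eta\vnu,\qquad\text{where}\quad 0<\eta=\Theta\cosh u\le\cosh u .
\end{equation}
Choosing the frame with $dw(e_2)=0$, we see from Lemma \ref{ambient}(c) that
\begin{equation}\label{tau}
|\tau(X)|\le\frac{2\delta}{\cosh^2u}\bigl(1+|dw(X)|+|\nabla w|\bigr)\qquad\text{for }|X|=1 .
\end{equation}

\begin{lem}\label{evolution}
Along the MMCF we have
\begin{align}
\nabla^2w&=wg^\top+E^\top-\eta A,\label{hess}\\
\heat w&=c\eta-2w-\tr E^\top,\label{ev-w}\\
\heat\eta&=\eta|A|^2-2\langle A,wg^\top+E^\top\rangle+cw+cE(\vnu,\vnu)-\tau(\vnu).\label{ev-eta}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{hess} is the Gauss formula. Its trace and $\partial_tw=-(H-c)\eta$ give \eqref{ev-w}. Since $\bn_{\partial_t}\vnu=\nabla H$, we have
\[
\partial_t\eta=\langle\nabla w,\nabla H\rangle-(H-c)\bigl(w+E(\vnu,\vnu)\bigr).
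\]
For tangent $X$ we have $d\eta(X)=A(X,\nabla w)+E(X,\vnu)$. Take the divergence, using the Codazzi equation $\operatorname{div}A=\nabla H$ and the symmetry of $T$:
\[
\Delta\eta=\langle\nabla H,\nabla w\rangle+\langle A,\nabla^2w\rangle
+\tau(\vnu)-HE(\vnu,\vnu)+\langle A,E^\top\rangle .
\]
Subtracting and inserting \eqref{hess} gives \eqref{ev-eta}.
\end{proof}

\section{Estimates on the angle function}\label{angle}

By \eqref{split} and $|\bn w|^2=1+w^2$,
\[
P:=\eta^2-w^2=1-|\nabla w|^2=1-(1-\Theta^2)\cosh^2u .
\]
Thus \eqref{initial} says that $P>3/4$. Since $\Theta^{-2}=1+|Du|^2_{g_u}$, we also have
\begin{equation}\label{gradient}
P\ge\tfrac34\quad\Longrightarrow\quad\Theta^2\ge\tfrac34\quad\Longrightarrow\quad|Du|_{g_u}^2\le\tfrac13 .
\end{equation}

\begin{lem}\label{key}
Let $|c|<2$.
\begin{enumerate}
\item[(a)] If $P>3/4$ on $S_0$, then $P>3/4$ on $S(t)$ as long as the graphical solution of \eqref{mmcf} exists.
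\item[(b)] If a graph has $H\equiv c$ and $P\ge3/4$, then $P>3/4$ on it.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims follow once we show that $\partial_tP>0$ at any spatial minimum point of $P$ where $P=3/4$. Indeed, for (a) consider the first time that $\min P=3/4$, and for (b) consider the stationary solution.

Multiply \eqref{ev-eta} by $\eta$ and \eqref{ev-w} by $w$, and subtract. The terms $c\eta w$ cancel. Completing the square by means of \eqref{hess}, we get
\begin{align*}
\tfrac12\heat P={}&|\nabla^2w|^2-w\tr E^\top-|E^\top|^2-\eta\tau(\vnu)\\
&+c\eta E(\vnu,\vnu)+|\nabla w|^2-|\nabla\eta|^2 .
\end{align*}
Since $\eta\vnu=\bn w-\nabla w$, parts (a) and (b) of Lemma \ref{ambient} give
\[
\eta^2E(\vnu,\vnu)=E(\nabla w,\nabla w),\qquad
-\eta\tau(\vnu)=\tau(\nabla w)+w\tr E^\top+\sum_i|Ee_i|^2 .
\]
As $\sum_i|Ee_i|^2\ge|E^\top|^2$, it follows that
\begin{equation}\label{ev-P}
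\tfrac12\heat P\ge|\nabla w|^2-|\nabla\eta|^2+\frac c\eta E(\nabla w,\nabla w)+\tau(\nabla w).
\end{equation}

Now take a minimum point with $P=3/4$. There $|\nabla w|=1/2$, $\Delta P\ge0$ and $\eta\nabla\eta=w\nabla w$. Hence
\[
|\nabla w|^2-|\nabla\eta|^2=\frac{P\,|\nabla w|^2}{\eta^2}=\frac3{16\eta^2}.
\]
By Lemma \ref{ambient}(a), \eqref{tau} and $\eta\le\cosh u$,
\[
\Bigl|\frac c\eta E(\nabla w,\nabla w)\Bigr|\le\frac{\delta}{2\eta^2},\qquad
|\tau(\nabla w)|\le\frac{2\delta}{\eta^2}.
\]
So \eqref{ev-P} yields
\[
\tfrac12\partial_tP\ge\Bigl(\frac3{16}-\frac{5\delta}2\Bigr)\frac1{\eta^2}=\frac1{16\eta^2}>0 .\qedhere
\]
\end{proof}

\section{Height and stability estimates}\label{height}

In this section $S$ is a graph with $H\equiv c\in(-2,2)$, and we put $h=c/2$.

\begin{lem}\label{height-lem}
The height of $S$ satisfies $|u-\tanh^{-1}h|\le\tanh^{-1}\epsilon$.
\end{lem}

\begin{proof}
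Apply \eqref{gmp} with $f=r$ at the maximum and at the minimum of $u$. By \eqref{pc},
\[
\tanh(\max u-\tanh^{-1}\epsilon)\le h\le\tanh(\min u+\tanh^{-1}\epsilon).\qedhere
\]
\end{proof}

Let $L=\Delta+|A|^2-2$ be the Jacobi operator of $S$. A normal variation of speed $\phi$ changes $H$ at the rate $-L\phi$.

\begin{lem}\label{stable}
Suppose that $P\ge3/4$ on $S$. Then $\psi=\eta-\frac18$ satisfies $\psi>0$ and $L\psi<0$. Consequently $L:C^{k+2,\alpha}(S)\to C^{k,\alpha}(S)$ is invertible for every $k\ge0$, and $L\phi<0$ implies $\phi>0$.
\end{lem}

\begin{proof}
We have $\psi>0$ because $\eta^2\ge P\ge3/4$. Write $A=\mathring A+hg^\top$, so that $|A|^2-2=|\mathring A|^2-2(1-h^2)$. The stationary case of \eqref{ev-eta} gives
\begin{equation}\label{Lpsi}
L\psi=-2(\eta-hw)+\tfrac14(1-h^2)+R,
\end{equation}
where
\[
R=\Bigl(2\langle\mathring A,E^\top\rangle-\tfrac18|\mathring A|^2\Bigr)+c\bigl(\tr E^\top-E(\vnu,\vnu)\bigr)+\tau(\vnu).
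\]
The first term of $R$ is at most $8|E^\top|^2\le16\delta^2/\cosh^2u\le\delta/\cosh u$. The second is at most $6\delta/\cosh u$. The third is at most $5\delta/\cosh u$, by \eqref{tau} with $|\nabla w|\le1/2$ and $dw(\vnu)\le\cosh u$. Hence
\[
R\le\frac{12\delta}{\cosh u}=\frac3{5\cosh u}.
\]
For the main term of \eqref{Lpsi}, observe that
\[
\eta-hw\ge\eta-|w|=\frac P{\eta+|w|}\ge\frac3{8\cosh u}.
\]
The identity $(\eta-hw)^2=(1-h^2)P+(w-h\eta)^2$ shows also that $\eta-hw\ge\frac34(1-h^2)$. Therefore
\[
L\psi\le-\tfrac53(\eta-hw)+R\le\Bigl(-\frac58+\frac35\Bigr)\frac1{\cosh u}<0 .
\]

Finally, given $\phi\in C^2(S)$, let $m=\min(\phi/\psi)$. The function $\phi-m\psi$ is nonnegative and vanishes somewhere, and at that point $L\phi\ge mL\psi$. So $L\phi\le0$ forces $m\ge0$, and $L\phi<0$ forces $m>0$. Applying the first implication to $\pm\phi$ shows that $L$ has trivial kernel. Being elliptic and self-adjoint, $L$ is invertible.
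\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{The foliation}

\begin{proof}[Proof of Theorem \ref{thm-fol}]
Write $H[u]$ for the mean curvature of the graph of $u$. Fix $\alpha\in(0,1)$, and let
\[
\mathcal M=\bigl\{(c,u)\in(-2,2)\times C^{2,\alpha}(\Sigma):\ H[u]\equiv c,\ \ P\ge\tfrac34\bigr\}.
\]
This set contains $(0,0)$, which corresponds to $\Sigma$. Let $\pi:\mathcal M\to(-2,2)$ be the projection.

By Lemma \ref{key}(b), $\mathcal M$ is open in the set of all solutions $(c,u)$ of $H[u]\equiv c$. At a point of $\mathcal M$ the derivative of $u\mapsto H[u]$ is $\phi\mapsto-L(\Theta\phi)$, since tangential variations do not change a constant mean curvature. This derivative is invertible by Lemma \ref{stable}. By the inverse function theorem, $\pi$ is a local homeomorphism.

When $c$ ranges over a compact interval, Lemma \ref{height-lem} and \eqref{gradient} bound $|u|+|Du|$, and Theorem \ref{reg} then bounds all derivatives of $u$. So $\pi$ is proper, and it is therefore a covering map. Lifting the interval $(-2,2)$ through $(0,0)$ gives a continuous family $(c,u_c)\in\mathcal M$. The inverse function theorem in each $C^{k+2,\alpha}$ shows that $u_c(x)$ is smooth in $(x,c)$.

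Differentiating $H[u_c]\equiv c$ gives
\[
L(\Theta\,\partial_cu_c)=-1,
\]
so $\partial_cu_c>0$ by Lemma \ref{stable}. By Lemma \ref{height-lem}, $u_c\to\pm\infty$ as $c\to\pm2$. Hence $(x,c)\mapsto(x,u_c(x))$ is a diffeomorphism from $\Sigma\times(-2,2)$ onto $M^3$. The leaves $\Sigma_c$ are graphs, so they are incompressible.

For uniqueness, let $f:M^3\to(-2,2)$ be the function equal to $c$ on $\Sigma_c$. Then $\partial_rf>0$ and $H_f=f$. Let $S$ be a closed connected embedded incompressible CMC surface. Every such surface in $\Sigma\times\R$ is isotopic to $\Sigma\times\{0\}$ \cite[\S3]{Wal68}, so $S$ separates the two ends. Orient $S$ by the normal pointing to the side of the upper end. This normal equals $\bn f/|\bn f|$ at the maximum and at the minimum of $f|_S$, so \eqref{gmp} gives
\[
\max_Sf\le H\le\min_Sf .
\]
Thus $f$ is constant on $S$, and $S$ is a leaf.
\end{proof}

\subsection{The flow}

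\begin{proof}[Proof of Theorem \ref{thm-flow}]
Consider the maximal graphical solution. By Lemma \ref{key}(a) it satisfies \eqref{initial} as long as it exists.

Let $f$ be as above. At an extremum of $f$ on the graph $S(t)$ we have $\vnu=\bn f/|\bn f|$, and so $\partial_tf=-(H-c)|\bn f|$ along the normal trajectory. By \eqref{gmp},
\begin{equation}\label{barrier}
\begin{aligned}
\partial_t(f-c)&\le-|\bn f|\,(f-c)&&\text{at a maximum of }f|_{S(t)},\\
\partial_t(f-c)&\ge-|\bn f|\,(f-c)&&\text{at a minimum of }f|_{S(t)}.
\end{aligned}
\end{equation}
Let $I\subset(-2,2)$ be the smallest closed interval containing $c$ and $f(S_0)$. By \eqref{barrier} and the maximum principle, $S(t)$ stays in the compact set $f^{-1}(I)$. Together with \eqref{gradient}, this bounds $|u|+|Du|$ uniformly in time. By Theorem \ref{reg} the solution exists for all time, with uniform bounds in every $C^k$. This proves (1) and (2).

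Let $\kappa>0$ be the minimum of $|\bn f|$ on $f^{-1}(I)$. Using \eqref{barrier} once more, we get
\[
\max_{S(t)}|f-c|\le e^{-\kappa t}\max_{S_0}|f-c| .
\]
Since $\partial_rf$ has a positive lower bound on $f^{-1}(I)$, it follows that $u(\cdot,t)\to u_c$ exponentially in $C^0$. Interpolation with the uniform higher order bounds proves (3).
\end{proof}

\begin{remark}
At the cost of a smaller absolute constant, \eqref{small} can be replaced by a bound on $\max|\lambda|$ alone. Write $g_0=e^{2\varphi}g_{\rm hyp}$ with $g_{\rm hyp}$ hyperbolic. The Gauss equation is $\Delta_{\rm hyp}\varphi=(1+\lambda^2)e^{2\varphi}-1$, so $\frac12\le e^{2\varphi}\le1$ by the maximum principle. The interior gradient estimate for Poisson's equation on the universal cover then bounds $|d\varphi|$ by an absolute constant. As $A_\Sigma$ is the real part of a holomorphic quadratic differential, Cauchy's estimate gives $\|A_\Sigma\|_{C^1}\le C\max|\lambda|$ with $C$ absolute.
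\end{remark}

\end{document}
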